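\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Hal\'asz's theorem for integers with $k$ prime factors]{Hal\'asz's theorem for integers with a prescribed number of prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the sharp form of Hal\'asz's inequality remains true when a multiplicative function with $|f(n)|\le1$ is averaged only over the integers $n\le x$ with exactly $k$ distinct prime factors. The bound is uniform for $1\le k\le(1-\varepsilon)\log x/\log\log x$, which is nearly the whole range of possible $k$. For $k\ll\log\log x$ we give a more precise bound, non-trivial already for $k=3$, and show that its main term is best possible.
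\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a multiplicative function with $|f(n)|\le1$ for all $n$, and let $\omega(n)$ count the distinct prime factors of $n$. Put
\[
S_k(x):=\sum_{\substack{n\le x\\ \omega(n)=k}}f(n),\qquad \pi_k(x):=\sum_{\substack{n\le x\\ \omega(n)=k}}1,\qquad L:=\log\log x .
\]
Write $Z(r,\sigma):=\sum_n r^{\omega(n)}n^{-\sigma}$, and let $(\rho,\alpha)$ be the point at which $x^\sigma r^{-k}Z(r,\sigma)$ is least among $r>0$ and $\sigma>1$. We attach to each prime the numbers
\[
\kappa_p:=\frac{\rho}{p^\alpha-1+\rho},\qquad v_p:=\kappa_p(1-\kappa_p).
\]
Here $\kappa_p$ models the chance that $p$ divides an integer counted by $\pi_k(x)$. Our main result is as follows.

\begin{theorem}\label{t1}
Let $0<\varepsilon<1$ and $x\ge x_0(\varepsilon)$. Suppose that $1\le k\le(1-\varepsilon)(\log x)/L$ and $1\le T\le\log x$, and set
\[
M:=\min_{\theta\in\R,\ |t|\le T}\ \sum_pv_p\big(1-\Re (f(p)e^{i\theta}p^{-it})\big).
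\]
Then
\[
|S_k(x)|\ll_\varepsilon\pi_k(x)\Big((1+M)e^{-M}+\frac1{\sqrt T}\Big).
\]
\end{theorem}

The minimum over $\theta$ is needed because $e^{i\theta\omega(n)}$ is constant on the integers being summed. For real functions both parameters can be removed.

\begin{corollary}
For $x$ and $k$ as in Theorem \ref{t1} and real-valued $f$, there is a constant $c=c(\varepsilon)>0$ such that
\[
|S_k(x)|\ll_\varepsilon\pi_k(x)\Big(\exp\Big(-c\min_\pm\sum_pv_p(1\pm f(p))\Big)+\frac1{\sqrt{\log x}}\Big).
\]
\end{corollary}

When $k\ll L$ one can say more, in terms of $U(t):=\sum_{p\le x}f(p)p^{-1-it}$.

\begin{theorem}\label{t2}
Let $A\ge1$, $x\ge x_0(A)$, $1\le T\le\log x$ and $0<\mu\le1$. Suppose that $|U(t)|\le\mu L+A$ for $|t|\le T$. Then for $2\le k\le A\mu L$ we have
\[
|S_k(x)|\ll_A\pi_k(x)\Big(\mu^{k-1}+(k-1)(1-\mu)\mu^{k-2}+\frac1{\sqrt T}\Big).
\]
\end{theorem}

\begin{theorem}\label{t3}
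Let $A\ge1$, $0<\delta\le\mu\le1$, $x\ge x_0(A,\delta)$ and $2\le k\le A\mu L$. There is a multiplicative $f$ with $|f|\le1$ such that $|U(t)|\le\mu L+O(1)$ for $|t|\le\log x$, with an absolute implied constant, and
\[
|S_k(x)|\gg_A\pi_k(x)\big(\mu^{k-1}+(k-1)(1-\mu)\mu^{k-2}\big).
\]
\end{theorem}

Thus a small fixed $\mu$ forces no cancellation when $k=2$, and forces a saving of order $\mu$ when $k=3$. The main term is the probability of at most one failure in $k-1$ trials with success probability $\mu$, and $(1+M)e^{-M}$ is its Poisson limit. In particular the factor $1+M$ in Theorem \ref{t1} cannot be dropped.

For the sum over all $n\le x$, the inequality corresponding to Theorem \ref{t1} is due to Hal\'asz \cite{Hal1,Hal2}, as refined by Montgomery \cite{Mon} and Tenenbaum \cite[Chapter III.4]{Ten}; see also \cite{GS}. The version for real functions is due to Hall and Tenenbaum \cite{HaT}. The usual way to impose the condition $\omega(n)=k$ is to apply a mean value theorem to $z^{\omega(n)}f(n)$ and integrate over the circle $|z|=k/L$. Tenenbaum's effective theorems \cite{Ten17} allow this when the radius is bounded away from $0$ and $\infty$, and Tenenbaum and Verwee \cite{TV} use them to study additive functions conditioned on $\omega(n)=k$. The results for general $f$ that we know of are confined in this way to $k\asymp L$. Theorem \ref{t1} resolves the problem of removing this restriction, on both sides, leaving only those $k$ that are asymptotic to the maximal order $(\log x)/L$ of $\omega$. We prove sharpness only for $k\ll L$.

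\vspace{12pt}
The proof depends on the size of $\rho$, which measures how many large prime factors our integers have. If $\rho$ is bounded, we separate one large prime and sort the cofactors by their largest prime factor. If $\rho$ is large, we work with a random integer whose prime factors occur independently. This is the two-dimensional saddle point method, with which Hildebrand and Tenenbaum \cite{HT} evaluated $\pi_k(x)$. A majorant principle of the kind used in \cite{Mon} then suffices as long as $M$ is small compared with $\rho$. For larger $M$ we combine the random model with the triple convolution of Granville, Harper and Soundararajan \cite{GHS1}.

\section{Two lemmas concerning prime variables}

The following mean value estimate is \cite[Lemma 1]{GHS1}, restricted to primes; it is proved in \cite[Lemma 2.6]{GHS2}.

\begin{lemma}\label{l1}
For $T\ge1$, $y\ge1$ and complex numbers $a_p$,
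\[
\int_{-T}^T\Big|\sum_{T^2\le p\le y}\frac{a_p\log p}{p^{1+it}}\Big|^2dt\ll\sum_{T^2\le p\le y}\frac{|a_p|^2\log p}p .
\]
\end{lemma}

On twisting $a_p$ by $p^{-i\tau}$, the case $T=1$ applies to any interval of length $1$.

\begin{lemma}\label{l2}
For $j\ge2$ and $y\ge1$, the difference between $S_j(y)\log y$ and $\sum_pf(p)(\log p)S_{j-1}(y/p)$ is in absolute value at most
\[
\int_1^y\pi_j(u)\frac{du}u+\sum_{p,\ a\ge2}(\log p^a)\big(\pi_{j-1}(y/p^a)+\pi_{j-2}(y/p^a)\big).
\]
\end{lemma}

\begin{proof}
Write $\log y=\log(y/n)+\sum_{p^a\|n}\log p^a$. The term $\log(y/n)$ accounts for the integral, and the terms with $a\ge2$ account for $\pi_{j-1}$. What remains is the sum of $f(p)f(m)\log p$ over $pm\le y$ with $\omega(m)=j-1$ and $p\nmid m$. Dropping the last condition adds terms with $pm=p^am'$, where $a\ge2$ and $\omega(m')=j-2$.
\end{proof}

\section{Proof of Theorem \ref{t2}}

In this section implied constants may depend on $A$. Put $\Pi:=L^{k-1}/(k-1)!$. As $k\le AL$, the Sathe--Selberg theorem \cite[Chapter II.6]{Ten} gives
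\[
\pi_k(x)\asymp\frac{\Pi x}{\log x}.
\]
The Hardy--Ramanujan inequality \cite{HR} states that, for $j\ge1$ and $y\ge2$,
\[
\pi_j(y)\ll\frac y{\log y}\,\frac{(\log\log y+O(1))^{j-1}}{(j-1)!}.
\]
Hence $\pi_j(y)\ll\Pi y/\log(2y)$ for $k-2\le j\le k$ and $1\le y\le2x$, the case $j=0$ being trivial.

\subsection*{Removing a large prime}
Let $\delta:=(\log x)^{-2-A\log A}$. Since $\Pi\ge A^{-AL}$, we have $\delta x+1\ll\pi_k(x)/\log x$. For $x\le X\le(1+\delta)x$, Lemma \ref{l2} and the above bounds give
\[
S_k(X)\log X=\sum_{p>\delta^{-2}}f(p)(\log p)S_{k-1}(X/p)+O(L\pi_k(x)),
\]
where the primes $p\le\delta^{-2}$ have been estimated trivially. Also $S_k(X)=S_k(x)+O(\delta x+1)$. Take absolute values and average over $X$. The sum over $p$ contributes at most
\[
\frac1{\delta x}\int_1^x|S_{k-1}(y)|\sum_{\substack{x/y\le p\le(1+\delta)x/y\\ p>\delta^{-2}}}p\log p\ dy,
\]
and the inner sum is $\ll\delta(x/y)^2$ by the Brun--Titchmarsh inequality. Thus
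\begin{equation}\label{first}
|S_k(x)|\ll\frac x{\log x}\int_1^x|S_{k-1}(y)|\frac{dy}{y^2}+\frac{L\pi_k(x)}{\log x}.
\end{equation}
The last term is acceptable, since $T\le\log x$.

\subsection*{The cofactor}
Put $y_u:=\exp(e^u)$. Those $m$ in the sum $S_{k-1}(y)$ that have no prime factor above $y_{\mu L}$ contribute to the integral in \eqref{first} at most the sum of their reciprocals, which is
\begin{equation}\label{smooth}
\le\frac{(\mu L+O(1))^{k-1}}{(k-1)!}\ll\mu^{k-1}\Pi .
\end{equation}
Now let $u$ run over those of the numbers $\mu L,\mu L+1,\dots$ that are less than $L$. Let $B_u(y)$ be the part of $S_{k-1}(y)$ in which the largest prime factor lies in $(y_u,y_{u+1}]$. The corresponding Dirichlet series $\mathcal B_u(s)$ is the coefficient of $z^{k-1}$ in $FG$, where
\[
F:=\prod_{p\le y_u}(1+za_p),\qquad G:=\prod_{y_u<p\le y_{u+1}}(1+za_p)-1,\qquad a_p:=\sum_{a\ge1}\frac{f(p^a)}{p^{as}} .
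\]
Take $s=1-\eta+it$ with $\eta:=e^{-u}/4$. By Cauchy--Schwarz and Plancherel,
\begin{equation}\label{planch}
\Big(\int_1^\infty|B_u(y)|\frac{dy}{y^2}\Big)^2\le\frac1{2\eta}\int_1^\infty\frac{|B_u(y)|^2}{y^{3-2\eta}}\,dy\ll e^u\int_{\R}\frac{|\mathcal B_u(s)|^2}{1+t^2}\,dt .
\end{equation}

For $p\le y_{u+1}$ we have $p^\eta\ll1$ and $a_p=f(p)p^{-s}+O(p^{-2})$. Put
\[
U_u(t):=\sum_{p\le y_u}\frac{f(p)}{p^{1+it}},\qquad P_u(t):=\Big|\sum_{y_u<p\le y_{u+1}}\frac{f(p)}{p^s}\Big|+\frac1{y_u},
\]
and let $|z|=r\le A$. Since $|1+w|\le\exp(\Re w+|w|^2/2)$ and $\sum_{p\le y_u}(p^\eta-1)/p\ll1$, we have $F\ll\exp(\Re(zU_u(t)))$. Replacing each factor in $G$ by $\exp(zf(p)p^{-s})$ changes $G$ by $O(r/y_u)$, and so $G\ll rP_u(t)$.

We shall use, here and later, the fact that
\begin{equation}\label{bessel}
\int_{-\pi}^\pi e^{b\cos\theta}d\theta\ \text{ increases with $b>0$ and is }\ll e^b/\sqrt b .
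\end{equation}
Suppose that $|U_u(t)|\le\Lambda+O(1)$, where $\Lambda\ge\mu L$. Cauchy's formula on the circle of radius $r=(k-1)/\Lambda\le A$, followed by Stirling's formula, gives
\begin{equation}\label{coef}
\mathcal B_u(s)\ll P_u(t)\,r^{2-k}\frac{e^{k-1}}{\sqrt{k-1}}\ll P_u(t)\frac{\Lambda^{k-2}}{(k-2)!}.
\end{equation}

The choice $\Lambda=u$ is always admissible. For $|t|\le T/2$ we may take $\Lambda=\mu L$. To see this, average $U(t+\tau)$ against the triangular probability density on $|\tau|\le e^{-u}/2$. This multiplies the term at $p$ by $(\sin\xi/\xi)^2$, where $\xi=e^{-u}(\log p)/4$. By Mertens' estimates the average is therefore $U_u(t)+O(1)$.

By Lemma \ref{l1}, the integral of $P_u(t)^2$ over any unit interval is $\ll e^{-u}$. So \eqref{planch} and \eqref{coef} yield
\[
\int_1^\infty|B_u(y)|\frac{dy}{y^2}\ll\frac{(\mu L)^{k-2}+T^{-1/2}u^{k-2}}{(k-2)!}.
\]
There are at most $1+(1-\mu)L$ values of $u$, and $k\ll\mu L$. Summing over $u$ therefore gives
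\[
\ll\Pi\big(\mu^{k-1}+(k-1)(1-\mu)\mu^{k-2}+T^{-1/2}\big).
\]
With \eqref{first} and \eqref{smooth}, this proves Theorem \ref{t2}. \qed

\section{Lemmas concerning the saddle point}\label{s4}

In Sections \ref{s4}--\ref{s6}, $x$ and $k$ are as in Theorem \ref{t1}. All constants may depend on $\varepsilon$, and $c$ denotes a positive constant that may change from line to line.

We first check that $(\rho,\alpha)$ exists. The logarithm of
\[
x^\sigma r^{-k}Z(r,\sigma)=\sum_nr^{\omega(n)-k}(x/n)^\sigma
\]
is strictly convex in $(\log r,\sigma)$, and tends to infinity as $\sigma\to1$. Let $N_j$ be the product of the first $j$ primes. The prime number theorem gives $N_{k+1}<x$. So for large $a$ the point $(k,\log x)$ is interior to the triangle with vertices $(\omega(n),\log n)$, where $n=N_{k-1},N_{k+1},2^aN_k$. Hence our function also tends to infinity with $|\log r|+\sigma$, and it has a unique minimum.

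Let $N$ be a random integer that equals $n$ with probability $\rho^{\omega(n)}n^{-\alpha}/Z(\rho,\alpha)$. The vanishing of the gradient at the minimum says that
\begin{equation}\label{means}
\E\,\omega(N)=k,\qquad\E\log N=\log x .
\end{equation}
The exponents of the primes in $N$ are independent. That of $p$ is $0$ with probability $1-\kappa_p$, and is $a\ge1$ with probability $\kappa_p(1-p^{-\alpha})p^{-(a-1)\alpha}$. Writing $w:=\rho^{1/\alpha}$, we have
\begin{equation}\label{kappa}
\tfrac12\min(1,(w/p)^\alpha)\le\kappa_p\le2(w/p)^\alpha,\qquad1-\kappa_p\le(p/w)^\alpha .
\end{equation}
In particular $v_p\le2\min(w/p,p/w)$, so that $\sum_pv_p/p\ll1$. Define
\[
Y:=\frac1{\alpha-1},\qquad V:=\sum_pv_p,\qquad\beta:=\frac1{Y\sqrt{\rho V}},
\]
\[
D_f(\theta,t):=\sum_pv_p\big(1-\Re(f(p)e^{i\theta}p^{-it})\big),\qquad\Delta(t):=\min_\theta D_1(\theta,t).
\]

\begin{lemma}\label{l3}
We have $L\ll Y\ll L\log x$ and $\rho Y\asymp\log x$. For $|t|\le2\log x$,
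\[
V\gg\rho,\qquad\Delta(t)\gg\rho\min(1,t^2Y^2).
\]
If $\rho\le\sqrt{\log x}$ then moreover $V\gg\rho L$ and $\Delta(t)\gg\rho\log(1+t^2Y^2)$.
\end{lemma}

\begin{proof}
Since $\sum\kappa_p=k$, \eqref{kappa} shows that there are at most $2k$ primes up to $w$. Thus $w\le W:=3\log x$. By \eqref{means},
\[
\log x=\sum_p\kappa_p\log p+O(k)\le(1-\varepsilon)\log x+\sum_{p>W}\kappa_p\log(p/W)+O(k).
\]
Let $b_j$ be the sum of $\kappa_p$ over $2^jW<p\le2^{j+1}W$. Chebyshev's estimates and \eqref{kappa} give $b_{j+m}\ll2^{-(m-1)/Y}b_j$ for $j\ge0$ and $m\ge1$. Hence
\[
\sum_{p>W}\kappa_p\log(p/W)\ll\sum_{m\ge0}\sum_{j\ge0}b_{j+m}\ll(1+Y)k .
\]
It follows that $1+Y\gg(\log x)/k\ge L$, and so $Y\gg L$.

We may therefore fix $B\ge1$, depending only on $\varepsilon$, with $e^{BY}\ge(\log x)^3$. Put $X_j:=\exp(2^{-j}BY)$, and let $J\ge0$ be maximal with $X_J\ge(\log x)^3$. The intervals $(X_j,X_j^2]$ with $0\le j\le J$ are disjoint, and on them $v_p\gg\rho/p$ by \eqref{kappa}. The interval with $j=0$ gives $\log x\gg\rho Y$. In the other direction, $\log x\ll\rho\sum p^{-\alpha}\log p\ll\rho Y$. Also $1\le k\ll\rho\log Y$, whence $Y\ll L\log x$.

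Next we claim that, for $X\ge(\log x)^3$, $0<|t|\le2\log x$ and every $\theta$,
\begin{equation}\label{block}
\sum_{X<p\le X^2}\frac{1-\cos(\theta-t\log p)}p\gg\min(1,t^2\log^2X).
\end{equation}
Let $\gamma>0$ be a small absolute constant. The $v\in[\log X,2\log X]$ for which $\theta-tv$ is within $\gamma\min(1,|t|\log X)$ of $2\pi\mathbb Z$ are covered by $O(1+|t|\log X)$ intervals of length $\ell=2\gamma\min(1/|t|,\log X)\ge X^{-1/2}$. By Brun--Titchmarsh, the primes with $\log p$ in one such interval have reciprocal sum $\ll\ell/\log X$. Altogether these primes have reciprocal sum $O(\gamma)$, out of a total of $\log2+o(1)$, and \eqref{block} follows.

Summing over $j$, we obtain
\[
V\gg\rho(J+1),\qquad\Delta(t)\gg\rho\min\big(\log(1+t^2Y^2),J+1\big).
\]
If $\rho\le\sqrt{\log x}$ then $Y\gg\sqrt{\log x}$, and so $J\gg L\gg\log(1+t^2Y^2)$. This gives the remaining assertions.
\end{proof}

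\begin{lemma}\label{l4}
There is a constant $R\ge1$ such that, if $1/(1+L)\le\lambda\le1$ and $\lambda\rho\ge R$, then
\[
\int_{-\log x}^{\log x}\int_{-\pi}^\pi e^{-\lambda D_f(\theta,t)}\,d\theta\,dt\ll\frac\beta\lambda .
\]
\end{lemma}

\begin{proof}
At the cost of a factor $2$, insert the weight $1-|t|/(2\log x)$ and integrate over $|t|\le2\log x$. Expand $e^{-\lambda D_f}$ as an absolutely convergent sum of characters $e^{i(a\theta+bt)}$, with $a\in\mathbb Z$ and $b\in\R$. Each character has a non-negative weighted integral, and each coefficient is bounded in modulus by its value for $f=1$. So it suffices to treat $f=1$ over the range $|t|\le2\log x$.

We have $V(1-\cos\theta)\le2D_1(\theta,t)+t^2\sum v_p\log^2p$, and the last sum is $\ll\rho Y^2$. Together with Lemma \ref{l3}, this shows that
\begin{equation}\label{gauss}
D_1(\theta,t)\gg V\theta^2+\rho Y^2t^2\qquad(|\theta|\le\pi,\ |t|\le1/Y).
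\end{equation}
This region therefore contributes $O(\beta/\lambda)$.

For each $t$ there is a $\theta_t$ such that
\[
D_1(\theta,t)=\Delta(t)+(V-\Delta(t))(1-\cos(\theta-\theta_t))\ge\tfrac12\Delta(t)+\tfrac14V(1-\cos(\theta-\theta_t)).
\]
So the integral over $\theta$ is $\ll(\lambda V)^{-1/2}e^{-\lambda\Delta(t)/2}$. If $\rho\le\sqrt{\log x}$ then $e^{-\lambda\Delta(t)/2}\le(1+t^2Y^2)^{-c\lambda\rho}$. Otherwise $e^{-\lambda\Delta(t)/2}\le e^{-c\lambda\rho}$ for $|t|\ge1/Y$, and $\lambda\rho\ge\sqrt{\log x}/(1+L)$. In both cases, for large $R$,
\begin{equation}\label{tail}
\int_{1/Y\le|t|\le2\log x}\int_{-\pi}^\pi e^{-\lambda D_1(\theta,t)}\,d\theta\,dt\ll\frac\beta\lambda e^{-c\lambda\rho}.\qedhere
\end{equation}
\end{proof}

\section{Proof of Theorem \ref{t1}: the probabilistic part}

Put $\Phi_f(\theta,t):=\E f(N)e^{i\theta\omega(N)}N^{-it}$, which is a product over primes. If $a,b>0$, $a+b\le1$ and $|\xi|\le1$, then $|a+b\xi|\le a+b-ab(1-\Re\xi)$. We apply this with $a$ and $b$ the probabilities that $p$ has exponent $0$ and $1$. Recalling that $\sum v_p/p\ll1$, we obtain
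\begin{equation}\label{phi}
\Phi_f(\theta,t)\ll e^{-D_f(\theta,t)} .
\end{equation}

Let $K(v)$ be the multiple of $(\sin(v/4)/v)^4$ with integral $1$. Its transform $\widehat K(t)=\int K(v)e^{-itv}dv$ is supported on $[-1,1]$. Define
\begin{align*}
H_j(y)&:=\beta Z(\rho,\alpha)\rho^{-j}y^\alpha,\\
I_j(y)&:=\frac1{4\pi^2\beta}\int_{-T}^T\int_{-\pi}^\pi\Phi_f(\theta,t)e^{-ij\theta}y^{it}\frac{\widehat K(t/T)}{\alpha+it}\,d\theta\,dt .
\end{align*}

\begin{lemma}\label{l5}
If $R$ is large enough and $\rho\ge R$, then for all integers $j\ge0$, all $y>0$ and $1\le T\le\log x$,
\begin{equation}\label{fourier}
S_j(y)=H_j(y)\big(I_j(y)+O(1/T)\big).
\end{equation}
Moreover $\pi_j(y)\ll H_j(y)$ and $\pi_k(x)\asymp H_k(x)$.
\end{lemma}

\begin{proof}
Let $h(v):=e^{-\alpha v}\mathbf 1_{v\ge0}$. By the definition of $N$,
\[
S_j(y)=\beta^{-1}H_j(y)\,\E\big[f(N)\mathbf 1_{\omega(N)=j}\,h(\log(y/N))\big].
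\]
If $h$ is replaced by $h_T(v):=\int K(u)h(v-u/T)\,du$, then Fourier inversion turns the right side into $H_j(y)I_j(y)$. To bound the difference, note that $K\gg1$ on $[-1,1]$. So for every real $v$, \eqref{phi} and Lemma \ref{l4} give
\[
\mathbb P\big(\omega(N)=j,\ |\log N-v|\le1/T\big)\ll\frac1T\int_{-T}^T\int_{-\pi}^\pi|\Phi_1|\,d\theta\,dt\ll\frac\beta T .
\]
Divide $\R$ into intervals of length $1/T$. As $h$ has total variation $2$, the suprema of $|h-h_T|$ on these intervals have sum $\ll\int K(u)(1+|u|)\,du\ll1$. This proves \eqref{fourier}. Lemma \ref{l4} also gives $I_j(y)\ll1$, and taking $f=1$ we get $\pi_j(y)\ll H_j(y)$.

It remains to show that $|I_k(x)|\gg1$ when $f=1$ and $T=\log x$. Substitute $\theta=a/\sqrt V$ and $t=b/(Y\sqrt\rho)$, so that $d\theta\,dt=\beta\,da\,db$. Let $1\le C\le c\sqrt R$. By \eqref{gauss}, \eqref{tail} and \eqref{phi}, the region outside the disc $a^2+b^2\le C^2$ contributes $O(e^{-cC^2}+e^{-c\rho})$.

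By \eqref{means}, the variable $\theta(\omega(N)-k)-t\log(N/x)$ is a sum of independent centred variables, one for each prime. Since $\sum\kappa_p\log^mp\ll\rho Y^m$ for $m=2,3$, and $V\gg\rho$, its variance is $Q(a,b)\ll a^2+b^2$, and the third absolute moments of the summands add up to $O((|a|^3+|b|^3)/\sqrt\rho)$. Replace the summands one at a time by Gaussians of the same variance. We find that on the disc the integrand equals
\[
\alpha^{-1}e^{-Q(a,b)/2}+O(C^3/\sqrt\rho).
\]
The first term has integral $\gg1$, uniformly in $C\ge1$. Choosing first $C$ and then $R$ sufficiently large completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t1}: the three ranges}\label{s6}

Fix $R$ large enough that Lemmas \ref{l4} and \ref{l5} hold, and that Lemma \ref{l3} gives $V\ge2L$ whenever $R\le\rho\le\sqrt{\log x}$.

\subsection*{Small $\rho$}
Suppose that $\rho<R$. Then $\kappa_p$ and $v_p$ both equal $\rho p^{-\alpha}+O(p^{-2})$. Since $\rho Y\asymp\log x$,
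\[
\rho\sum_p\Big|\frac1{p^\alpha}-\frac{\mathbf 1_{p\le x}}p\Big|\ll\rho(1+|\log\rho|)\ll1 .
\]
Hence $k=\rho L+O(1)$ and $M=k(1-\mu_0)+O(1)$, where
\[
\mu_0:=\min\Big(1,\ \max_{|t|\le T}|U(t)|/L\Big).
\]
If $k=1$ then $M\ll1$ and there is nothing to prove. Otherwise apply Theorem \ref{t2} with $\mu=\max(\mu_0,1/3)$ and $A\ll1$. Its main term is $\ll(1+k(1-\mu))\mu^k$. If $\mu=\mu_0$ this is $\ll(1+M)e^{-M}$, as $\mu\le e^{-(1-\mu)}$. If $\mu=1/3$ it is $\ll e^{-k}\ll e^{-M}$.

\subsection*{Large $\rho$}
From now on $\rho\ge R$. Put $M_0:=\min(M,L)$. Since $(1+L)e^{-L}\ll T^{-1/2}$, it is enough to prove the theorem with $M_0$ in place of $M$.

Suppose that $\rho\ge R(1+M_0)$, and take $\lambda=1/(1+M_0)$. For $|t|\le T$ we have $D_f\ge M_0$, so \eqref{phi} gives $\Phi_f\ll e^{-M_0}e^{-\lambda D_f}$. Lemma \ref{l4} now shows that $I_k(x)\ll(1+M_0)e^{-M_0}$, and the result follows from Lemma \ref{l5}.

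\subsection*{Intermediate $\rho$}
Finally suppose that $R\le\rho<R(1+M_0)$. Then $\rho\ll L$ and $k\ge V\ge2L$. For $|t|\le T$ we have $|\sum v_pf(p)p^{-it}|\le V-M_0$, so \eqref{phi} and \eqref{bessel} give
\begin{equation}\label{theta}
\frac1\beta\int_{-\pi}^\pi|\Phi_f(\theta,t)|\,d\theta\ll\frac{e^{-M_0}}{\beta\sqrt V}=Y\sqrt\rho\,e^{-M_0}.
\end{equation}

We use the decomposition of \cite[Section 3]{GHS1}. By Lemma \ref{l5}, the error in Lemma \ref{l2} is $O(\rho^2H_j(y))$. Apply Lemma \ref{l2} to $S_k(x)$. The primes $p\le\log^2x$ contribute $O(\rho LH_k(x))$, and those above $x/2$ contribute nothing. For the other primes apply Lemma \ref{l2} to $S_{k-1}(x/p)$. The new errors total
\[
\ll\rho^3H_k(x)\sum_{p\le x/2}\frac{\log p}{p\log(x/p)}\ll L^4H_k(x).
\]
For $\nu\ge1$ let $\mathcal P_\nu$ consist of the primes in $(\log^2x,x/2]$ that satisfy $e^{-\nu}\le\log(x/p)/\log x<e^{1-\nu}$. We consider only those $\nu$ for which this set is non-empty, so that $e^{-\nu}\log x\gg1$. We have shown that
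\begin{equation}\label{triple}
S_k(x)\log x=\sum_\nu\Sigma_\nu+O(L^4H_k(x)),
\end{equation}
where, with $q$ denoting a prime,
\[
\Sigma_\nu:=\sum_{p\in\mathcal P_\nu}\ \sum_{q\le x^{e^{1-\nu}}}\frac{f(p)f(q)\log p\log q}{\log(x/p)}\,S_{k-2}\Big(\frac x{pq}\Big).
\]

Observe that $H_{k-2}(x/pq)=\rho^2(pq)^{-\alpha}H_k(x)$, and that
\begin{equation}\label{mass}
\rho^2\sum_{p\in\mathcal P_\nu}\frac{\log p}{p^\alpha\log(x/p)}\sum_{q\le x^{e^{1-\nu}}}\frac{\log q}{q^\alpha}\ll e^{-\nu}\log x .
\end{equation}
Indeed, for $\nu=1$ the left side is $\ll\rho^2Y^2/\log x$. For $\nu\ge2$ we have $p>\sqrt x$, so $p^{-\alpha}\le e^{-c\rho}/p$, and \eqref{mass} follows from Mertens' estimates. In particular
\begin{equation}\label{trivial}
\Sigma_\nu\ll e^{-\nu}H_k(x)\log x .
\end{equation}

For a second bound, insert \eqref{fourier} in $\Sigma_\nu$. By \eqref{theta} and \eqref{mass},
\[
\frac{\Sigma_\nu}{H_k(x)}\ll\rho^{5/2}Ye^{-M_0}\int_{-T}^T\frac{|P(t)Q(t)|}{1+|t|}\,dt+\frac{e^{-\nu}\log x}T,
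\]
where
\[
P(t):=\sum_{p\in\mathcal P_\nu}\frac{f(p)\log p}{p^{\alpha+it}\log(x/p)},\qquad Q(t):=\sum_{q\le x^{e^{1-\nu}}}\frac{f(q)\log q}{q^{\alpha+it}} .
\]
Apply Lemma \ref{l1} to $P$ on $[-T,T]$, which is allowed as $p>T^2$, and to $Q$ on unit intervals. This gives
\begin{align*}
\int_{-T}^T|P|^2\,dt&\ll\frac Y{\log^2x},&\int_\R\frac{|Q|^2\,dt}{1+t^2}&\ll Y&&(\nu=1),\\
\int_{-T}^T|P|^2\,dt&\ll\frac{e^{\nu-c\rho}}{\log x},&\int_\R\frac{|Q|^2\,dt}{1+t^2}&\ll e^{-\nu}\log x&&(\nu\ge2).
\end{align*}
By Cauchy--Schwarz and $\rho Y\asymp\log x$, we deduce that
\[
\frac{\Sigma_\nu}{H_k(x)\log x}\ll(1+\sqrt\rho\,\mathbf 1_{\nu=1})e^{-M_0}+\frac{e^{-\nu}}T .
\]
Use this for $\nu\le1+M_0$, and \eqref{trivial} for larger $\nu$. As $\sqrt\rho\ll1+M_0$ and $H_k(x)\ll\pi_k(x)$, \eqref{triple} gives
\[
S_k(x)\ll\pi_k(x)\Big((1+M_0)e^{-M_0}+\frac1T+\frac{L^4}{\log x}\Big).
\]
This completes the proof of Theorem \ref{t1}. \qed

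\begin{proof}[Proof of the Corollary]
Take $T=\log x$, and let $M$ be attained at $(\theta,t)$. We may suppose that $M\le L$. Put $\gamma_p:=\theta-t\log p$. Since
\[
1-f(p)\cos\gamma_p\ge1-|\cos\gamma_p|\ge\tfrac14(1-\cos2\gamma_p),
\]
we have $\Delta(2t)\le4M$. If $\rho>\sqrt{\log x}$, this forces $|t|Y\le1$ by Lemma \ref{l3}. So for every $\rho$ that lemma gives $\rho\log(1+t^2Y^2)\ll M$. By \eqref{kappa} and Mertens' estimates, it follows that $\sum v_p\min(1,t^2\log^2p)\ll M$.

Choose $s=\pm1$ with $s\cos\theta\ge0$. Then
\begin{align*}
1-sf(p)&\le(1-f(p)\cos\gamma_p)+(1-s\cos\gamma_p)\\
&\ll(1-f(p)\cos\gamma_p)+\min(1,t^2\log^2p).
\end{align*}
Hence $\sum v_p(1-sf(p))\ll M$, and Theorem \ref{t1} applies.
\end{proof}

\section{Proof of Theorem \ref{t3}}

As in Montgomery's example for the unrestricted sum \cite{Mon}, we let $f$ rotate slowly on the primes of middle size, and use the largest primes to align the terms.

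Let $C\ge3$ be a large constant depending on $A$, and define $y$ by $\log y=e^{\mu L}/(10C)$. Below, $m$ runs over squarefree integers with no prime factor above $y$. Put $e_j:=\sum_{\omega(m)=j}1/m$. For $0\le j\le2A\log\log y$ we have
\begin{equation}\label{ej}
e_j\asymp\frac{(\log\log y)^j}{j!},\qquad\sum_{\omega(m)=j,\ m>y^u}\frac1m\ll e^{-u}e_j\quad(u\ge0),
\end{equation}
with constants depending on $A$ but not on $C$. The upper bounds follow from $\sum_{p\le y}p^{-1+1/\log y}\le\log\log y+O(1)$. For the lower bound, expand $(\sum_{p_0<p\le y}1/p)^j$ and note that the terms with a repeated prime make up at most half of the total once $p_0=p_0(A)$ is large.

Let $f$ be supported on squarefree integers, with
\[
f(p):=\begin{cases}1&(p\le y),\\ \xi(\log p)^i&(y<p\le\sqrt x),\\ \xi'b_p&(p>\sqrt x),\end{cases}
\]
where $\xi$, $\xi'$ and the $b_p$ have modulus $1$. As $\log y\gg_A(\log x)^\delta$, the prime number theorem with its classical error term gives, for $|t|\le\log x$,
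\[
\sum_{y<p\le\sqrt x}\frac{(\log p)^i}{p^{1+it}}=\int_{\log y}^{(\log x)/2}v^{i-1}e^{-itv}\,dv+O(1)\ll1 .
\]
For the last step, replace $e^{-itv}$ by $1+O(|t|v)$ where $|t|v\le1$, and integrate by parts elsewhere. So $|U(t)|\le\mu L+O(1)$ for every choice of the parameters.

Now $S_k(x)$ is a polynomial in $\xi$ and $\xi'$, and these can be chosen to make $|S_k(x)|$ at least the modulus of any given coefficient. If every $b_p=1$ then, since $y^C\le x^{1/10}$, \eqref{ej} shows that the coefficient of $\xi'$ is
\[
\gg_A\frac{xe_{k-1}}{\log x}\gg_A\mu^{k-1}\pi_k(x).
\]

The coefficient of $\xi\xi'$ is $\sum_{p>\sqrt x}b_pG(x/p)$, where
\[
G(X):=\sum_{\omega(m)=k-2}\ \sum_{y<q\le X/m}(\log q)^i .
\]
Let $X=y^u$ with $u\ge C$. If $m\le X^{1/10}$, the inner sum is asymptotic to $(X/m)(\log(X/m))^{i-1}$, whose argument is within $\log(10/9)$ of that of $(\log X)^i$. By \eqref{ej}, these $m$ carry at least half of $e_{k-2}$, and the other $m$ contribute $O_A(ue^{-u/10}e_{k-2}X/\log X)$ to $G(X)$. For large $C$ it follows that $|G(X)|\gg e_{k-2}X/\log X$. Choose $b_p$ so that $b_pG(x/p)\ge0$. Then the coefficient of $\xi\xi'$ is
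\begin{align*}
\gg e_{k-2}\sum_{\sqrt x<p\le x/y^C}\frac x{p\log(x/p)}&\gg\frac{xe_{k-2}}{\log x}\,(1-\mu)L\\
&\gg_A(k-1)(1-\mu)\mu^{k-2}\pi_k(x).
\end{align*}
The better of these two choices proves Theorem \ref{t3}. \qed

\end{document}
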